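\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}

\title{Relic neutrino current generation from non-resonant
$\nu_{\alpha} \leftrightarrow \nu_s$ oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the usual isotropic treatment, active--sterile oscillations amplify relic neutrino asymmetries only if $\Delta m^2<0$. I show that this restriction disappears when the quantum kinetic equations are resolved in direction. For $\Delta m^2>0$, the standard adiabatic solution is unstable to the growth of a neutrino lepton current once $\sin^2 2\theta_0$ exceeds a few times $10^{-5}(\Delta m^2/{\rm eV}^2)^{1/3}$. The threshold and growth rate are obtained in closed form, to all orders in the mixing and with repopulation included. The growth is then proved for the nonlinear equations in an expanding universe. At long wavelengths the same mode amplifies the local lepton number.
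\end{abstract}

\section{Introduction}

Oscillations of an active neutrino $\nu_\alpha$ into a sterile neutrino $\nu_s$ act back on themselves in the early universe, because the matter potential depends on the asymmetry
\begin{equation}
L_{\nu_\alpha}=\frac{n_{\nu_\alpha}-n_{\overline\nu_\alpha}}{n_\gamma}
\end{equation}
that they alter. When the active state is the heavier one ($\Delta m^2<0$), the feedback turns positive below a critical temperature. When $\Delta m^2>0$, it erases the asymmetry \cite{ftv,shifuller}. Wong \cite{wong} summarises the analytical account of this behaviour: the adiabatic limit of the quantum kinetic equations (QKEs) gives a Boltzmann equation for $L_{\nu_\alpha}$, controlled by a matter- and collision-affected mixing angle \cite{bvw,vw,lvw}.

Later work has examined corrections to the Boltzmann limit \cite{dhps,johns}, the sign of the asymmetry \cite{hht}, and diffusing lepton domains \cite{domains}. For $\Delta m^2>0$, the isotropic solution underlies the calculations of sterile neutrino thermalisation \cite{dv,htt,gsp}. To my knowledge, none of these studies retains the part of the potential that is proportional to the neutrino \emph{current}.

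That part enters with the opposite sign. Among active flavours it is known to produce symmetry-breaking instabilities in the otherwise stable mass ordering \cite{rs}, including in the early universe \cite{cps,hst}. Hansen, Shalgar and Tamborra \cite{hst} is the work closest to this one. Those instabilities are driven by the off-diagonal neutrino--neutrino potential, and persist at zero mixing angle. An active--sterile system has no off-diagonal potential, so they do not carry over.

I show here that the diagonal potential suffices, provided that the mixing exceeds a small threshold. Asymmetry growth then needs neither $\Delta m^2<0$ nor a resonance. For eV masses it proceeds some $10^5$ times faster than the expansion. The Boltzmann rate of Ref.\ \cite{wong} is recovered as the isotropic, low-frequency limit of the same calculation.

\section{Quantum kinetic equations}
\label{sec:qke}

A mode of momentum $p$ and direction ${\bf v}$ carries a $2\times2$ density matrix $\rho$. The distribution functions are $\rho_{\alpha\alpha}N$ and $\rho_{ss}N$, where $N$ is the $\mu=0$ value of
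\begin{equation}
N^\mu=\frac{1}{2\pi^2}\frac{p^2}{1+e^{(p-\mu)/T}} .
\end{equation}
Let a dot denote the time derivative at fixed $y=p/T$, and let $\Pi={\rm diag}(1,0)$ project onto $\nu_\alpha$. The QKEs \cite{qke}, with the collision and repopulation terms of Ref.\ \cite{wong}, are
\begin{equation}
\label{qke}
\dot\rho+{\bf v}\cdot\nabla\rho=-i\Big[\lambda\Pi+\frac{\beta}{2}\sigma_x,\rho\Big]
-D\Big\{\Pi,\rho-\frac{N^\mu}{N}\Big\},
\qquad \lambda=-\Omega+V-{\bf v}\cdot{\bf X}.
\end{equation}
The forward scattering potential \cite{rn,sr} is fixed by the lepton density and current,
\begin{equation}
\label{VX}
(V,{\bf X})=2\sqrt2\,G_F\int N\big\langle (1,{\bf v})\,(\rho_{\alpha\alpha}-\overline\rho_{\alpha\alpha})\big\rangle\,dp ,
\end{equation}
where $\langle\cdot\rangle$ averages over directions. In particular $V=2\sqrt2 G_Fn_\gamma L_{\nu_\alpha}$. Antineutrinos obey Eq.\ (\ref{qke}) with $V$, ${\bf X}$ and $\mu$ reversed, and $\mu$ is chosen so that collisions conserve lepton number. The asymmetries of baryons and of other flavours are set to zero. An isotropic gas has ${\bf X}=0$, and the usual equations result.

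From now on $\Delta m^2>0$ and $0<\tan2\theta_0\le1$. With $m^2\equiv\Delta m^2\cos2\theta_0$, the standard coefficients can be written as
\begin{equation}
\label{coef}
\Omega=\frac{\Omega_0}{2}\Big(\xi+\frac1\xi\Big),\qquad
\beta=\frac{\Omega_0\tan2\theta_0}{2\xi},\qquad
D=k_\alpha G_F^2T^4p=\frac{r\,\Omega_0\,\xi}{2},
\end{equation}
where $\xi=y(T/T_0)^3$, $\Omega_0=m^2T^2/T_0^3$, and
\begin{equation}
T_0^6=\frac{\pi^2m_W^2m^2}{4\sqrt2\,\zeta(3)G_FA_\alpha},\qquad
r=\frac{\pi^2k_\alpha G_Fm_W^2}{2\sqrt2\,\zeta(3)A_\alpha}.
\end{equation}
I use $A_e=17$, $A_{\mu,\tau}=4.9$, $k_e=0.635$ and $k_{\mu,\tau}=0.46$ \cite{wong}. Note that $\Omega\ge\Omega_0$, so there is no resonance, and that $D\le r\Omega$.

The expansion rate is taken to be $H=-\dot T/T=5.44\,T^2/M_{\rm Pl}$. Then $\dot\xi=-3H\xi$, and
\begin{equation}
h\equiv H/\Omega_0
\end{equation}
is a constant. Table \ref{tab} lists the numerical values.

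\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\hline
 & $r$ & $T_0/{\rm MeV}$ & $h$ & $\Lambda/\tan^22\theta_0$ & ${\cal E}$\\
\hline
$\alpha=e$ & 0.0082 & 19.0 & $3.1\times10^{-6}$ & 175 & $1.46\times10^5$\\
$\alpha=\mu,\tau$ & 0.0205 & 23.4 & $5.7\times10^{-6}$ & 235 & $3.34\times10^5$\\
power of $m^2$ & 0 & $1/6$ & $-1/2$ & $1/2$ & $-1/3$\\
\hline
\end{tabular}
\caption{Constants at $m^2=1\ {\rm eV}^2$, and their scaling with $m^2$. The last two are defined in Sec.\ \ref{sec:par}.}
\label{tab}
\end{table}

Consider homogeneous states that depend on direction only through the cosine $u$ of the angle to a fixed axis, and that satisfy
\begin{equation}
\overline\rho(p,u)=\rho(p,-u).
\end{equation}
They have $V=\mu=0$ and ${\bf v}\cdot{\bf X}=uX$. The antineutrino equation at $u$ is then the neutrino equation at $-u$, so the QKEs preserve this class exactly.

Within this class, $1-\rho$ evolves with a non-Hermitian Hamiltonian. If the sterile states start empty it has rank one, and
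\begin{equation}
1-\rho=\psi\psi^\dagger,\qquad
i\dot\psi=\Big[-(\Omega+uX+iD)\Pi+\frac\beta2\sigma_x\Big]\psi .
\end{equation}
In terms of $z=\psi_\alpha/\psi_s$, $g=\psi^\dagger\psi$ and $S=|z|^2/(1+|z|^2)$, the QKEs become, with no approximation,
\begin{equation}
\label{exact}
\begin{split}
\dot z&=i(\Omega+uX+iD)z-\frac{i\beta}{2}(1-z^2),\qquad \dot g=-2DSg,\\
X&=-4\sqrt2\,G_F\int N\langle u\,gS\rangle\,dp .
\end{split}
\end{equation}
Here $g$ is essentially the fraction of sterile states that remain to be filled.

\section{The adiabatic limit and its instability}

\subsection{The isotropic solution}
\label{sec:iso}

Define an effective frequency $\omega>0$, an effective damping factor $d$, and a complex angle $\vartheta$ (on the principal branch) by
\begin{equation}
W\equiv\omega+id=\sqrt{(\Omega+iD)^2+\beta^2},\qquad
\tan2\vartheta=\frac{\beta}{\Omega+iD}.
\end{equation}
The real and imaginary parts of $W^2$ give
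\begin{equation}
\label{ids}
\omega^2+D^2=\Omega^2+\beta^2+d^2,\qquad \omega d=\Omega D,
\end{equation}
so that $\omega\ge\Omega$ and $0\le d\le D$.

For $X=0$, the instantaneous fixed point of Eq.\ (\ref{exact}) is $z=\tan\vartheta$. It defines a real mixing angle through $\tan\theta_m=|\tan\vartheta|$. Since $\beta\cot\vartheta=W+\Omega+iD$ and $\beta\tan\vartheta=W-\Omega-iD$, Eq.\ (\ref{ids}) yields
\begin{equation}
\label{angle}
\sin^22\theta_m=\frac{\beta^2}{d^2+\Omega^2+\beta^2},\qquad d=D-2D\sin^2\theta_m .
\end{equation}
This has the form of the mixing angle of Refs.\ \cite{wong,vw}. Their slow eigenvalue $k_3$ is replaced by $-2D\sin^2\theta_m$, which includes repopulation to all orders.

To measure departures from the fixed point, put
\begin{equation}
z=\frac{\tan\vartheta+x}{1-x\tan\vartheta},\qquad x=B\chi,\qquad
B=\frac12\sin2\vartheta=\frac{\beta}{2W}.
\end{equation}
The first of Eqs.\ (\ref{exact}) is then equivalent to
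\begin{equation}
\label{chi}
\dot\chi=\Big(iW-\frac{\dot B}{B}\Big)\chi-\frac{\dot\vartheta}{B}(1+B^2\chi^2)
+iuX\,(1+\chi\cos2\vartheta-B^2\chi^2).
\end{equation}
Because $r<1$, both $|2B|$ and $|\cos2\vartheta|$ are at most one. By Eq.\ (\ref{coef}), $\dot B/B$, $\dot\vartheta/B$ and $\dot W/W$ are $O(H)$ uniformly in $y$. Also $z/\tan\vartheta=(1+\chi\cos^2\vartheta)/(1-\chi\sin^2\vartheta)$, whence
\begin{equation}
\label{S}
S=\sin^2\theta_m+\frac12\sin^22\theta_m\big[{\rm Re}\,\chi+O(|\chi|^2)\big].
\end{equation}
The remainder is smooth in $\chi$, uniformly in $y$.

The standard cosmological solution, labelled ``iso'', has $X=0$, with $x\to0$ and $g\to1$ as $T\to\infty$. For small $h$, it satisfies
\begin{equation}
\label{isobound}
|\chi_{\rm iso}|\le Ch
\end{equation}
at all momenta and times, where $C$ denotes a numerical constant.

To see this, let $b=\beta/\Omega=\tan2\theta_0/(1+\xi^2)$. This increases with time and is comparable to $|B|$. Differentiating $\tan2\vartheta=\tan2\theta_0/[1+(1+ir)\xi^2]$ gives
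\[
|\dot\vartheta|\le C\dot b\le CHb,\qquad
\Big|\frac{d}{dt}\frac{\dot\vartheta}{W}\Big|\le \frac{CbH^2}{\Omega}.
\]
For $X=0$ one has $\dot x=iWx-\dot\vartheta(1+x^2)$. The variable $x_1=x-\dot\vartheta/(iW)$ therefore obeys
\[
\frac{d|x_1|}{dt}\le \frac{CbH^2}{\Omega}+C\dot b\,|x|^2 ,
\]
since $d\ge0$. Over all time, $\int H^2\,dt/\Omega=\pi h/3$. Hence $M(t)=\sup_{t'\le t}|x(t')|$ satisfies $M\le Cb\,(h+M^2)$. As $M$ is continuous and starts from zero, $M\le2Cbh$ for small $h$, which is Eq.\ (\ref{isobound}). The same estimates make the integral equation for $x_1$ a contraction, so this solution exists.

Thus the adiabatic limit describes the isotropic solution with a relative error $O(h)$. It remains to ask whether that solution is stable.

\subsection{Collision-affected dipole mode}
\label{sec:dipole}

First freeze the coefficients and $g$ at their isotropic values at some temperature. This step will be justified in Sec.\ \ref{sec:growth}. Setting $\chi=uZ(p)$ and linearising Eqs.\ (\ref{exact}), (\ref{chi}) and (\ref{S}) gives
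\begin{equation}
\label{frozen}
\dot Z={\cal A}Z\equiv iWZ+i\widetilde X,\qquad
\widetilde X=-\int w\,{\rm Re}\,Z\,dp,
\end{equation}
with the positive weight
\begin{equation}
w=\frac{2\sqrt2}{3}\,G_F\,N\,g_{\rm iso}\sin^22\theta_m .
\end{equation}
For $q=-{\rm Re}\,Z$, and with the measure $d\varpi=(w/\omega)\,dp$, this is a family of coupled damped oscillators,
\begin{equation}
\label{osc}
\ddot q+2d\,\dot q+(\omega^2+d^2)q=\omega\widetilde X,\qquad \widetilde X=\int\omega q\,d\varpi .
\end{equation}
A solution proportional to $e^{st}$ with ${\rm Re}\,s>0$ exists if and only if
\begin{equation}
\label{disp}
F(s)\equiv\int\frac{w\,\omega\,dp}{\omega^2+(d+s)^2}=1 .
\end{equation}
In this half-plane the imaginary part of the integrand has the sign of $-{\rm Im}\,s$ at every $p$, so all roots are real. On the positive axis $F$ decreases strictly to zero. There is therefore exactly one growing mode if
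\begin{equation}
\label{eps}
\varepsilon\equiv F(0)=\frac{2\sqrt2}{3}G_F\int N\,g_{\rm iso}\,
\frac{\omega\sin^22\theta_m}{\omega^2+d^2}\,dp>1,
\end{equation}
and none otherwise.

For $\varepsilon<1$, Eq.\ (\ref{osc}) is in fact stable. The energy $\int[\dot q^2+(\omega^2+d^2)q^2]\,d\varpi-\widetilde X^2$ is then positive definite by the Cauchy--Schwarz inequality, and its derivative is $-4\int d\,\dot q^2\,d\varpi\le0$.

For $\varepsilon>1$, let $s$ denote the root, and let $\Omega_1^2=\int w\omega\,dp$. Using $\omega\ge\Omega_0$ and $d\le r\omega$ in Eq.\ (\ref{disp}), one finds $1\ge\varepsilon/(1+2rs/\Omega_0+s^2/\Omega_0^2)$ and $1\le\Omega_1^2/(\Omega_0^2+s^2)$. Hence
\begin{equation}
\label{rate}
\Omega_0\big(\sqrt{\varepsilon-1+r^2}-r\big)\le s\le\Omega_1,\qquad \Omega_0\le\Omega_1 .
\end{equation}
The unstable eigenfunction, normalised to $\widetilde X=1$, is $Z_*=i/(s-iW)$.

Physically, a small current lowers the potential of neutrinos moving along it. Their mixing decreases, and a larger part of each state is active. Neutrinos moving against the current mix more strongly, and antineutrinos respond in the opposite way. All of these changes increase the current, and $\varepsilon$ is the gain of the loop, as in the Stoner criterion for ferromagnetism. The response is coherent, which is why its rate is set by the oscillation frequency $\Omega_0$ rather than by $D$.

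\subsection{Growth in the expanding universe}
\label{sec:growth}

The true background is not stationary, and the QKEs are not linear. The following result removes both simplifications.

\medskip\noindent
\emph{Suppose that $\varepsilon>1$ on $[t_0,t_1]$, and choose $R$ such that $\Omega_1\le R\min(s,\Omega_0)$ there. There is a $\delta_0>0$, depending only on $R$, with the following property. Let
\[
h+r\tan^22\theta_0\le\delta\le\delta_0 ,
\]
and take initial data $\chi=\chi_{\rm iso}+u\,c_0Z_*$, $g=g_{\rm iso}$ at $t_0$, with $c_0>0$ arbitrarily small. Then the solution of the exact equations (\ref{exact}) satisfies
\begin{equation}
\label{main}
\ln\frac{X(t)}{X(t_0)}=\big[1+O(\delta)\big]\int_{t_0}^ts\,dt'+O(\delta)
\end{equation}
until either $t=t_1$ or $X=\delta s$.}
\medskip

All constants in this subsection depend only on $R$. The proof combines an energy estimate of the kind used for viscous fluid instabilities \cite{gt} with the usual passage from linear to nonlinear growth \cite{gs}.

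\paragraph{A norm for the frozen problem.}
By Eq.\ (\ref{rate}), $s$, $\Omega_0$ and $\Omega_1$ are comparable. Set $a=d+s$, $\Sigma=\omega^2+a^2$ and $P=\omega\,{\rm Im}\,Z-aq$. Equation (\ref{frozen}) becomes
\begin{equation}
\dot q=sq+P,\qquad \dot P=(s-2a)P-\Sigma q+\omega\widetilde X ,
\end{equation}
and $Z_*$ corresponds to $q_*=\omega/\Sigma$, $P=0$. Define
\begin{equation}
\begin{split}
K&=\int P^2d\varpi,\qquad I=\int(qP+aq^2)\,d\varpi,\\
U&=\int\Sigma q^2d\varpi-\widetilde X^2=\int\Sigma\,(q-\widetilde Xq_*)^2d\varpi ,
\end{split}
\end{equation}
where the last equality uses $F(s)=1$. Then
\begin{equation}
\label{norm}
\|Z\|^2\equiv K+U+2sI=U+\int\big[(P+sq)^2+(s^2+2sd)q^2\big]d\varpi
\end{equation}
defines a real inner product $(\cdot,\cdot)$.

This norm is equivalent to $(\int w\omega|Z|^2dp)^{1/2}$. One direction follows from $a\le C\omega$. For the other, Eq.\ (\ref{norm}) gives $K\le2\|Z\|^2$ and $\widetilde X^2\le\Omega_1^2\int q^2d\varpi\le R^2\|Z\|^2$, and so $\int\Sigma q^2d\varpi\le(1+R^2)\|Z\|^2$. It follows that $\|Z\|\le Cs\sup|Z|$. Since $|Z_*|\le1/s$, it also follows that $1/R\le\|Z_*\|\le C$.

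Along the frozen flow,
\[
\dot K+\dot U=2s(K+U)-4\int aP^2d\varpi,\qquad \dot I=2sI+K-U .
\]
As $a\ge s$, these give
\begin{equation}
\label{diss}
\big(Z,({\cal A}-s)Z\big)=s(K-U)-2\int aP^2d\varpi\le-s(K+U).
\end{equation}
The middle expression is unchanged when a multiple of $Z_*$ is added to $Z$. Therefore $(Z_*,({\cal A}-s)Z)=0$ for all $Z$, and the orthogonal complement of $Z_*$ is invariant.

The vector $Z-\widetilde XZ_*$ has the same $K$ and $U$ as $Z$, and it has $2sI\le K+3U$. Its squared norm is thus at most $4(K+U)$. For $Z_\perp$ orthogonal to $Z_*$, this implies $\|Z_\perp\|^2\le4(K+U)$, and Eq.\ (\ref{diss}) gives
\begin{equation}
\label{gap}
(Z_\perp,{\cal A}Z_\perp)\le\tfrac34\,s\,\|Z_\perp\|^2 .
\end{equation}

\paragraph{Drift of the coefficients.}
The two slow rates are $H=h\Omega_0$ and $D\sin^22\theta_m\le r\Omega_0\tan^22\theta_0$. Both are $O(\delta s)$, uniformly in $y$. At fixed $y$, the logarithmic derivatives of $w\,dp$ and of $\omega$ are therefore $O(\delta s)$, while $d$ changes at the rate $O(\delta s\omega)$. Hence $\partial_tF=O(\delta s)$.

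The Cauchy--Schwarz inequality and $F(s)=1$ give
\[
|\partial_sF|\ge2s\int\frac{w\omega}{\Sigma^2}\,dp\ge\frac{2s}{\Omega_1^2},
\]
so that $\dot s=O(\delta s^2)$. Consequently $Z_*$ and the inner product both change at a relative rate $O(\delta s)$.

\paragraph{Nonlinear terms.}
Let $Y=\chi-\chi_{\rm iso}$ and $\ell=\ln(g/g_{\rm iso})$, and write $|\cdot|_\infty$ for the supremum over $y$ and $u$. Suppose that $|Y|_\infty\le6\delta$ and $|\ell|_\infty\le1$. Equations (\ref{exact}), (\ref{chi}), (\ref{S}) and (\ref{isobound}), together with $\int w\,dp\le\Omega_1^2/\Omega_0\le Cs$, then give
\begin{equation}
\label{nl}
\begin{split}
\dot Y&=iWY+iuX+O\big(\delta s|Y|_\infty+\delta|X|\big),\\
\dot\ell&=O\big(\delta s|Y|_\infty\big),\\
X&=\widetilde X+O\big(\delta s|Y|_\infty+s|\ell|_\infty\big).
\end{split}
\end{equation}
Here $\widetilde X$ is evaluated on the dipole moment $Z=3\langle uY\rangle$. This moment obeys $\dot Z={\cal A}Z$, up to the errors in the first and third lines.

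Decompose $Z=cZ_*+Z_\perp$, and consider the region
\begin{equation}
\label{cone}
|Y|_\infty\le\frac{3c}{s},\qquad |\ell|_\infty\le\frac{C_1\delta c}{s},\qquad
\|Z_\perp\|\le C_2\delta c ,
\end{equation}
for $0<c\le2\delta s$. The initial data lie in its interior. I choose $C_1$ first, then $C_2$, and then $\delta_0$, small enough that $(C_1+C_2)\delta_0\ll1$.

In this region Eq.\ (\ref{nl}) applies, and $X=c\,[1+O(\delta)]$. Projecting the equation for $Z$, and using Eq.\ (\ref{gap}) and the drift estimates, one obtains
\begin{equation}
\label{proj}
|\dot c-sc|\le C(1+C_1)\delta sc,\qquad
\frac{d\|Z_\perp\|}{dt}\le\tfrac34s\|Z_\perp\|+C(1+C_1)\delta sc .
\end{equation}
For small $\delta_0$, it follows that $\dot c\ge0.9\,sc$ and $d(c/s)/dt\ge0.9\,c$. None of the three bounds in Eq.\ (\ref{cone}) can then be reached:
\begin{enumerate}
\item[(i)] Since $d\ge0$, one has $d|Y|/dt\le2c$, while $3c/s$ grows at a rate of at least $2.7c$.
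\item[(ii)] One has $|\dot\ell|\le C\delta c$, which is less than $0.9\,C_1\delta c$ for large enough $C_1$.
\item[(iii)] The growth rate of $\|Z_\perp\|$ is at most $[\frac34C_2+C(1+C_1)]\,\delta sc$, which is less than $0.9\,C_2\delta sc$ for large enough $C_2$.
\end{enumerate}
The solution thus stays in the region, and $X$ reaches $\delta s$ before $c$ reaches $2\delta s$. Integrating the first of Eqs.\ (\ref{proj}) proves Eq.\ (\ref{main}).

The level $\delta_0s$ to which the current can be followed does not depend on the seed. I have not evaluated $\delta_0$, so the result is asymptotic in the small parameter $h+r\tan^22\theta_0$. For $m^2=1\ {\rm eV}^2$ and small mixing, that parameter is below $10^{-5}$.

\subsection{The Boltzmann limit and local lepton number}
\label{sec:local}

The isotropic mode and spatial gradients can be treated together. In this subsection I freeze the coefficients and work to leading order in the mixing at fixed $w$, so that $\omega=\Omega$ and $d=D$.

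Take a perturbation with growth rate $s$ and wave number $k$ along the axis. Streaming replaces $s$ by $s_u=s+iku$. Let $A=2\sqrt2G_FN(\rho_{\alpha\alpha}-\overline\rho_{\alpha\alpha})$. Its response to the potential follows as in Eq.\ (\ref{osc}), and the chemical potential adds a relaxation term:
\begin{equation}
\label{A}
A=-\frac{3w\Omega\,(V-uX)}{\Omega^2+(D+s_u)^2}+\frac{2D\mu j}{s_u+2D},\qquad
j=4\sqrt2G_F\,\partial_\mu N^\mu\big|_{\mu=0}.
\end{equation}
The unknowns are determined by $V=\int\langle A\rangle dp$, $X=\int\langle uA\rangle dp$, and the conservation condition $\int D\langle A-\mu j\rangle dp=0$. Multiplying Eq.\ (\ref{A}) by $s_u+2D$ and integrating turns the last of these into
\begin{equation}
\label{balance}
sV+ikX=-\big\langle\gamma(s_u)(V-uX)\big\rangle,\qquad
\gamma(s)=3\int\frac{w\Omega\,(s+2D)}{\Omega^2+(s+D)^2}\,dp .
\end{equation}

At $k=0$ the isotropic mode decouples and obeys $s+\gamma(s)=0$. The Boltzmann equation of Ref.\ \cite{wong} has the rate constant $k_3\simeq-\beta^2D/(D^2+\lambda^2)$. Linearising it in $V$ gives exactly $\dot V=-\gamma(0)V$, so it is the low-frequency limit of this relation. The damping that it predicts survives at all frequencies. Indeed,
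\[
\frac{\Omega^2+(s+D)^2}{s+2D}=s+\frac{\Omega^2+D^2}{s+2D}
\]
has a positive real part for ${\rm Re}\,s\ge0$. So therefore does $\gamma(s)$, and no isotropic mode grows. This is why the instability is absent from isotropic calculations.

The determinant of the full $3\times3$ system at $k=0$ is proportional to
\[
[1-F(s)]\,[s+\gamma(s)]\int\frac{Dj\,dp}{s+2D}.
\]
For $\varepsilon>1$ it has a simple zero at the root of Eq.\ (\ref{disp}). By the implicit function theorem, the growing mode persists for small $k$. Expanding Eq.\ (\ref{balance}) to first order in $k$ gives $[s+\gamma(s)]V=-ikX[1-\gamma'(s)/3]$. With $F(s)=1$, this becomes
\begin{equation}
\label{localL}
L_{\nu_\alpha}=\frac{-ikX}{\sqrt2\,G_Fn_\gamma\,[s+\gamma(s)]}
\int\frac{w\Omega\,(s+D)(s+2D)}{[\Omega^2+(s+D)^2]^2}\,dp+O(k^2).
\end{equation}
The integral is strictly positive. The local lepton number therefore grows exponentially together with the current, although $\Delta m^2>0$.

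\subsection{Oscillation parameters}
\label{sec:par}

Let $Q=1+\tan^22\theta_0+r^2$. By Eq.\ (\ref{ids}), both $\omega^2+d^2$ and $\omega^2+D^2$ lie between $\omega^2\ge\Omega^2$ and $Q\Omega^2$. Equation (\ref{eps}) then gives $Q^{-2}\varepsilon_0\le\varepsilon\le\varepsilon_0$, where
\begin{equation}
\label{eps0}
\varepsilon_0={\cal E}\tan^22\theta_0\;\kappa^{2/3}\int_0^\infty
\frac{y^3\,g_{\rm iso}\,dy}{(e^y+1)(1+\kappa y^2)^3},
\qquad {\cal E}=\frac{2\sqrt2\,G_FT_0^4}{3\pi^2m^2},
\end{equation}
and $\kappa=(T/T_0)^6$.

The factor $g_{\rm iso}$ is bounded by integrating $\dot g=-2DSg$ with $\sin^2\theta_m\le\beta^2/4\Omega^2$. Up to a relative error $O(h)$,
\begin{equation}
\label{g}
-\ln g_{\rm iso}\le\frac{4\Lambda}{\pi}\int_\xi^\infty\frac{d\xi'}{(1+\xi'^2)^2}
\le\Lambda\min\Big(1,\frac{4}{3\pi\xi^3}\Big),\qquad
\Lambda=\frac{\pi r\tan^22\theta_0}{48h}.
\end{equation}
For small mixing, $1-e^{-\Lambda}$ is the familiar isotropic result for the final sterile abundance \cite{dv}.

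Two elementary estimates bracket the largest value of $\varepsilon_0$. The function $v^{2/3}/(1+v)^3$ has its maximum $0.2041$ at $v=2/7$. Inserting this maximum in Eq.\ (\ref{eps0}), with $\int y^{5/3}dy/(e^y+1)=1.324$, gives an upper bound at all temperatures. For a lower bound, apply Jensen's inequality with the weight $y^3/(e^y+1)$. Its integral is $7\pi^4/120$, and its mean value of $y^2$ is $310\pi^2/147$. Choosing $\kappa$ so that the mean of $\kappa y^2$ is $2/7$, that is $T=0.49\,T_0$, one obtains
\begin{equation}
\label{bracket}
0.153\,Q^{-2}e^{-\Lambda}\le\frac{\max_T\varepsilon}{{\cal E}\tan^22\theta_0}\le0.271 .
\end{equation}
For eV masses, $Q\simeq1$ and $\Lambda\ll1$ at threshold. The critical mixing therefore lies in the range
\begin{equation}
\label{threshold}
\sin^22\theta_0\Big|_{\rm crit}\simeq\Big(\frac{\Delta m^2}{{\rm eV}^2}\Big)^{1/3}\times
\begin{cases}
(2.5\text{--}4.6)\times10^{-5}, & \alpha=e,\\
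(1.1\text{--}2.0)\times10^{-5}, & \alpha=\mu,\tau .
\end{cases}
\end{equation}

Larger mixing fills the sterile states earlier, but not early enough to avoid the instability. At $T=T_0$, keeping only $2\le y\le3$ in Eq.\ (\ref{eps0}) and using Eq.\ (\ref{g}) gives
\begin{equation}
\label{large}
\varepsilon\ge1.28\times10^{-3}\,{\cal E}\tan^22\theta_0\;Q^{-2}e^{-\Lambda/6\pi}.
\end{equation}
The lower bounds on $\varepsilon$ in Eqs.\ (\ref{bracket}) and (\ref{large}) each have a single maximum in $\tan^22\theta_0$, so it suffices to check the ends of an interval. For $m^2=1\ {\rm eV}^2$ and any flavour, the first exceeds one for $5\times10^{-5}\le\tan^22\theta_0\le10^{-2}$. The second does so for $10^{-2}\le\tan^22\theta_0\le0.2$.

At the bottom of this range, the isotropic solution predicts a sterile abundance of only about $0.01$ of the thermal value. The point $\Delta m^2=1.29\ {\rm eV}^2$, $|U_{e4}|^2=0.01$ studied in Ref.\ \cite{gsp}, treated as a two-flavour system, has $\varepsilon>4$ at $T=T_0$. By Eq.\ (\ref{rate}), $\varepsilon\ge2$ already implies $s\ge0.97H/h$. This exceeds $10^5H$ for $m^2\ge1\ {\rm eV}^2$, so the size of the seed is immaterial.

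\section{Conclusion}

Active--sterile oscillations amplify neutrino--antineutrino asymmetries also for $\Delta m^2>0$. The isotropic solution is accurately adiabatic, but it is unstable to a lepton current when the parameter $\varepsilon$ of Eq.\ (\ref{eps}) exceeds one. The growth rate is the unique positive root of Eq.\ (\ref{disp}). For an eV sterile neutrino, the threshold lies well below the mixing needed for appreciable production. Within these QKEs, the standard thermalisation calculation therefore follows an unstable solution.

The derivation assumes two flavours and the relaxation form of the collision term. Equation (\ref{A}) suggests that a more realistic gain term would change the dipole response only at relative order $D/s$, but this is an estimate and not a proof. I have not determined how the growth saturates. Whether it leaves a net lepton number, and whether it raises or lowers the final sterile abundance, remain open.

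\end{document}
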